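\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\deq}{\mathrel{\mathop:}=}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\normb}[1]{\big\lVert #1 \big\rVert}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\qu}[1]{\widehat{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Semi-Classical Spin Dynamics by Euler's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Egorov-type theorem of Fr\"ohlich, Knowles and Lenzmann for quantum spin systems, in both the large-spin and the mean-field limit. Classical and quantum spins are bounded solutions of the same differential equation. Euler's method for this equation produces one noncommutative polynomial that approximates both evolutions, and it only remains to normal-order this polynomial. No multiple commutators are needed. In the large-spin limit the polynomial does not depend on the volume, so the thermodynamic limit and the evolution of coherent states follow at once.
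\end{abstract}

\section{Introduction}

This letter gives an elementary proof of a theorem of Fr\"ohlich, Knowles and Lenzmann \cite{FKL}: for spin systems with general many-body interactions, quantization and time evolution commute asymptotically, in operator norm and uniformly in the volume. The theorem has a \emph{large-spin} version \cite[Theorem 1]{FKL} and a \emph{mean-field} version \cite[Theorem 4]{FKL}, and we prove both. For the equilibrium problem we refer to Lieb \cite{Lieb}. The large-spin dynamics of the infinite Heisenberg model was treated earlier by Vuillermot \cite{Vuillermot}, using coherent states and Trotter approximation. More recent derivations \cite{Mori, AAEA} concern expectation values for special initial states rather than operator norms.

The idea can be seen in the \emph{Landau-Lifshitz equation} on a lattice,
\begin{equation} \label{LL}
\partial_t M(t,x) \;=\; M(t,x) \wedge \sum_{y \neq x} J(x,y) \, M(t,y)\,.
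\end{equation}
Its right side still makes sense when the components of $M$ are operators, and \eqref{LL} is then exactly the Heisenberg equation for the rescaled quantum spins. Neither the spin $s$ nor commutativity plays any role in the error estimate for Euler's method. After $N$ Euler steps, both solutions are therefore given, up to $O(1/N)$, by the same polynomial in their initial data. Normal-ordering this one polynomial costs $O(1/s)$.

The proof in \cite{FKL} expands both evolutions in multiple brackets, bounds these and their ordering errors to all orders, sums the series for short times, and then truncates and restarts them. All of this is replaced here by the scalar recursion \eqref{recursion}. We keep three elementary ingredients of \cite{FKL}: the Leibniz rule shared by the two brackets, the conservation of norms, and the cost of reordering a monomial. Treating the Heisenberg equations of mean-field models as nonlinear differential equations for operators is an old idea; see Hepp and Lieb \cite{HL} and Bagarello and Morchio \cite{BM}. The convergence proof for Euler's method is the textbook one. Our contribution is to use the Euler polynomial as the observable whose existence the theorem asserts. No result of the cited papers is used.

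Sect.~\ref{sec:ls} deals with the large-spin limit. It contains the main result, Theorem \ref{thm:ls}, followed by its consequences for infinite systems and coherent states.

In Sect.~\ref{sec:mf} the same argument gives the mean-field version, Theorem \ref{thm:mf}. There the uniformity in the domain rests, in \cite{FKL}, on a reordering inequality that is not correct as stated. We supply a substitute in Lemma \ref{lem:absorb}, which is needed for this purpose only.

\section{Large-Spin Limit} \label{sec:ls}

\subsection{Classical spins}

We work in the setting of \cite{FKL}. For finite $\Lambda \subset \Z^d$, let $\Xi_\Lambda$ be the set of maps $M$ from $\Lambda$ to the closed unit ball of $\R^3$. We use the coordinates $M_\pm = (M_1 \pm \ii M_2)/\sqrt2$ and $M_z = M_3$, labelled by $I \deq \{+,z,-\}$. The polynomials in the $M_i(x)$ form the algebra $\mathfrak P_\Lambda$. It carries the supremum norm $\norm{\cdot}_\infty$ over $\Xi_\Lambda$ and the Poisson bracket
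\begin{equation} \label{bracket}
\{M_i(x), M_j(y)\} \;=\; \ii \, \delta(x,y) \sum_k \tilde\epsilon_{ijk} \, M_k(x)\,.
\end{equation}
The nonzero structure constants are $\tilde\epsilon_{\pm\mp z} = \tilde\epsilon_{z\pm\pm} = \pm1$ and $\tilde\epsilon_{\pm z\pm} = \mp1$. In particular $\sum_k \abs{\tilde\epsilon_{ijk}} \leq 1$.

A potential assigns a continuous function $V(t,\alpha)$ of time to each multi-index $\alpha \in \N^{I \times \Z^d}$ of finite degree $\abs\alpha$. Exchanging $+$ and $-$ in $\alpha$ is required to conjugate $V(t,\alpha)$. With $\abs{\alpha(x)} = \sum_i \alpha_i(x)$, the standing assumption is
\begin{equation} \label{V}
v \;\deq\; \sum_{n \geq 1} e^n v_n \;<\; \infty\,, \qquad v_n \;\deq\; \sup_{t,x} \sum_{\abs\alpha = n} \abs{\alpha(x)} \, \abs{V(t,\alpha)}\,.
\end{equation}
The Hamilton function $H_\Lambda(t) \deq \sum_{\alpha \in \N^{I \times \Lambda}} V(t,\alpha) M^\alpha$ is real. Its coefficients of degree $n \geq 1$ have total modulus at most $\abs\Lambda v_n$, so it is smooth in $M$ near $\Xi_\Lambda$. The equations $\dot M_j(x) = \{H_\Lambda(t), M_j(x)\}$ conserve each $\abs{M(x)}$ and hence define a global flow $\phi^t_\Lambda$ on $\Xi_\Lambda$. We write $\alpha^t_\Lambda A \deq A \circ \phi^t_\Lambda$.

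\subsection{Quantum spins} \label{sec:spins}

For $s \in \{\frac12, 1, \frac32, \dots\}$, let $\qu S_1(x), \qu S_2(x), \qu S_3(x)$ be the spin-$s$ matrices at the site $x$, divided by $s$ and acting on $\bigotimes_{x \in \Lambda} \C^{2s+1}$. Put $\qu S_\pm = (\qu S_1 \pm \ii \qu S_2)/\sqrt2$ and $\qu S_z = \qu S_3$. For $i,j \in I$ we then have
\begin{equation} \label{commutator}
\norm{\qu S_i(x)} \;\leq\; \sqrt2\,, \qquad \big[\qu S_i(x), \qu S_j(y)\big] \;=\; \frac1s \, \delta(x,y) \sum_k \tilde\epsilon_{ijk} \, \qu S_k(x)\,.
\end{equation}
We extend both kinds of spins to $\Z^d$ by setting $M_i(x) \deq 0$ and $\qu S_i(x) \deq 0$ for $x \notin \Lambda$.

\subsection{Quantization by normal ordering}

A \emph{word} is a product $X_{i_1}(x_1) \cdots X_{i_p}(x_p)$ of noncommuting letters $X_i(x)$, where $i \in I$ and $x \in \Z^d$. It is \emph{normal-ordered} if the letters with index $+$ come first and those with index $-$ last. A \emph{noncommutative polynomial} $P$ is a finite linear combination of words. Substitution gives a function $P(M) \in \mathfrak P_\Lambda$ and an operator $P(\qu S)$.

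Given $A \in \mathfrak P_\Lambda$, write each of its monomials as a normal-ordered word. This yields a noncommutative polynomial $\mathsf A$ with $\mathsf A(M) = A$, and the quantization of $A$ is $\qu A \deq \mathsf A(\qu S)$.

A word of length $p$ is put in normal order by at most $p^2$ exchanges of neighbouring letters. By \eqref{commutator}, each exchange alters its value at $\qu S$ by at most $2^p/s$. Every noncommutative polynomial therefore satisfies
\begin{equation} \label{reorder}
\normb{P(\qu S) - \qu{P(M)}} \;\leq\; \frac{c(P)}{s}\,,
\end{equation}
where $c(P)$ depends on $P$ alone.

\subsection{Dynamics for large spin}

The operator $\qu H_\Lambda(t)$, quantized term by term, is self-adjoint and continuous in $t$. Let $U(t)$ solve $\ii \dot U = s \qu H_\Lambda(t) U$ with $U(0) = 1$, and put $\qu\alpha^t_\Lambda \mathcal A \deq U(t)^* \mathcal A \, U(t)$.

We need the usual error bound for Euler's method. Let $\mathscr E$ be a linear space of bounded families of elements of a Banach space, with the supremum norm, and let $\mathscr B \deq \{X \in \mathscr E : \norm X \leq 2\}$. Time integrals are taken componentwise, and differential equations are understood in integral form.

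\begin{lemma} \label{lem:euler}
Suppose that the maps $F_u : \mathscr B \to \mathscr E$, $u \in \R$, are componentwise measurable in $u$ and satisfy
\begin{equation} \label{lipschitz}
\norm{F_u(X)} \;\leq\; v\,, \qquad \norm{F_u(X) - F_u(Y)} \;\leq\; v \, \norm{X - Y}\,.
\end{equation}
Let $X(u)$ be a solution of $\dot X = F_u(X)$ with $\norm{X(u)} \leq \sqrt2$ for all $u$. Given $t \in \R$, let $N$ be so large that
\begin{equation*}
\delta_N \;\deq\; \frac{(1+v^2) \, t^2 \, e^{v \abs t}}{N} \;\leq\; \frac12\,.
\end{equation*}
Put $\tau \deq t/N$, and let $G_0, \dots, G_{N-1} : \mathscr B \to \mathscr E$ satisfy
\begin{equation} \label{step}
\Big\lVert G_\nu(Y) - \int_{\nu\tau}^{(\nu+1)\tau} F_u(Y) \, du \Big\rVert \;\leq\; \tau^2 \qquad (Y \in \mathscr B)\,.
\end{equation}
Then the iterates $Y_0 \deq X(0)$, $Y_{\nu+1} \deq Y_\nu + G_\nu(Y_\nu)$ stay in $\mathscr B$, and $\norm{X(t) - Y_N} \leq \delta_N$.
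\end{lemma}

\begin{proof}
Let $e_\nu \deq \norm{X(\nu\tau) - Y_\nu}$. For $u$ between $\nu\tau$ and $(\nu+1)\tau$ we have $\norm{X(u) - Y_\nu} \leq e_\nu + v\abs\tau$. As long as $Y_\nu \in \mathscr B$, it follows from \eqref{lipschitz} and \eqref{step} that
\begin{equation} \label{recursion}
e_{\nu+1} \;\leq\; e_\nu + v\abs\tau \, \big(e_\nu + v\abs\tau\big) + \tau^2\,.
\end{equation}
By induction, $e_\nu \leq \nu (1+v^2) \tau^2 (1 + v\abs\tau)^\nu \leq \delta_N$ and $\norm{Y_\nu} \leq \sqrt2 + \frac12 < 2$ for all $\nu \leq N$.
\end{proof}

Here is the main result.

\begin{theorem}[{\cite[Theorem 1]{FKL}}] \label{thm:ls}
For every $A \in \mathfrak P_\Lambda$ and $\epsilon > 0$ there are polynomials $A(t) \in \mathfrak P_\Lambda$, not depending on $s$, such that
\begin{equation*}
\sup_{t \in \R} \, \norm{\alpha^t_\Lambda A - A(t)}_\infty \;\leq\; \epsilon
\qquad \text{and} \qquad
\normb{\qu\alpha^t_\Lambda \qu A - \qu{A(t)}} \;\leq\; \epsilon + \frac{C(\epsilon,t,A)}{s}
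\end{equation*}
for all $t \in \R$ and all $s$. The constant does not depend on $\Lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: a common equation of motion.} Represent each multi-index $\alpha$ on $\Z^d$ by a normal-ordered word $X_{i_1}(x_1) \cdots X_{i_n}(x_n)$, and define
\begin{equation} \label{F}
F_t(X)_j(x) \;\deq\; \sum_\alpha V(t,\alpha) \sum_{r \,:\, x_r = x} \sum_k \ii \, \tilde\epsilon_{i_r j k} \; X_{i_1}(x_1) \cdots X_k(x_r) \cdots X_{i_n}(x_n)\,,
\end{equation}
where only the index of the $r$-th letter has been changed. This series involves neither $s$ nor $\Lambda$. We evaluate it on families $X = (X_i(x))$ of numbers or of operators. The coefficients of its words of length $n$ have total modulus at most $v_n$. On $\mathscr B$ such a word is bounded by $2^n \leq e^n$. Changing one factor at a time shows that its Lipschitz constant is at most $n 2^{n-1} \leq e^n$. Thus \eqref{V} gives \eqref{lipschitz}.

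At $X = M$ and at $X = \qu S$, all words containing a site outside $\Lambda$ vanish. Hence \eqref{bracket}, \eqref{commutator} and the Leibniz rule give
\begin{equation*}
\{H_\Lambda(t), M_j(x)\} \;=\; F_t(M)_j(x)\,, \qquad \ii s \, \big[\qu H_\Lambda(t), \qu S_j(x)\big] \;=\; F_t(\qu S)_j(x)\,.
\end{equation*}
Conjugation by $U(t)$ preserves products and norms. So both $X(t) = \phi^t_\Lambda(M)$ and $X(t) = \qu\alpha^t_\Lambda \qu S$ solve $\dot X = F_t(X)$ and satisfy $\norm{X(t)} \leq \sqrt2$. For these two solutions, $\mathsf A(X(t))$ equals $(\alpha^t_\Lambda A)(M)$ and $\qu\alpha^t_\Lambda \qu A$, respectively.

\emph{Step 2: the Euler polynomial.} By the above bound for words, $\mathsf A$ has a Lipschitz constant $L$ on $\mathscr B$ that depends only on $A$. Fix $t$, and choose $N$ with $\delta_N \leq \frac12$ and $L \delta_N \leq \epsilon$. Each component of $\int_{\nu\tau}^{(\nu+1)\tau} F_u \, du$ is a series $\sum_w c_w w$ of words with $\sum_w \abs{c_w} \, 2^{\mathrm{length}(w)} \leq v\abs\tau$. Keeping finitely many terms of each component, we obtain maps $G_\nu$ that satisfy \eqref{step}.

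Every component of $Y_N$ is now a noncommutative polynomial in $Y_0$. Hence so is $P(Y_0) \deq \mathsf A(Y_N)$, and $P$ has been constructed from $V$, $\epsilon$, $t$ and $A$ alone. By Lemma \ref{lem:euler}, every solution bounded by $\sqrt2$ satisfies
\begin{equation} \label{key}
\norm{\mathsf A(X(t)) - P(X(0))} \;\leq\; \epsilon\,.
\end{equation}

\emph{Step 3: normal ordering.} For the two solutions of Step 1, \eqref{key} reads
\begin{equation} \label{both}
\norm{\alpha^t_\Lambda A - P(M)}_\infty \;\leq\; \epsilon\,, \qquad \normb{\qu\alpha^t_\Lambda \qu A - P(\qu S)} \;\leq\; \epsilon\,.
\end{equation}
By \eqref{reorder}, the theorem holds with $A(t) \deq P(M)$ and $C(\epsilon,t,A) \deq c(P)$.
\end{proof}

\begin{remark*}
For $s \geq 1$ the weight $e^n$ in \eqref{V} can be lowered to $e^{rn}$ for any $r > 0$, as in \cite{FKL}. In this case $\norm{\qu S_i(x)} \leq 1$. One replaces the radii $\sqrt2$ and $2$ by $1$ and $e^{r/2}$, the threshold $\frac12$ by $e^{r/2} - 1$, and $v$ by $\sum_n n e^{rn/2} v_n$.
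\end{remark*}

\subsection{Passage to the thermodynamic limit}

Let $\mathfrak P \deq \bigcup_\Lambda \mathfrak P_\Lambda$. Observables of a finite volume are regarded as observables of any larger one. Limits are taken in the norm completions of these unions, the quasi-local algebras.

\begin{theorem} \label{thm:td}
For $A \in \mathfrak P$ and $t \in \R$, the norm limits $\alpha^t A \deq \lim_{\Lambda \uparrow \Z^d} \alpha^t_\Lambda A$ and $\qu\alpha^t \qu A \deq \lim_{\Lambda \uparrow \Z^d} \qu\alpha^t_\Lambda \qu A$ exist. They satisfy the estimates of Theorem \ref{thm:ls}, with $A(t) \in \mathfrak P$.
\end{theorem}

\begin{proof}
Once $\Lambda$ contains the finitely many sites occurring in $P$, neither $P(M)$ nor $P(\qu S)$ depends on $\Lambda$. Since $\epsilon$ is arbitrary, \eqref{both} shows that both nets are Cauchy. Their limits again satisfy \eqref{both}, and we apply \eqref{reorder}.
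\end{proof}

The classical equation $\dot M = F_t(M)$ on all of $\Z^d$ has a unique global solution for initial spins in the unit ball. This follows from Picard iteration, using \eqref{lipschitz} and the conservation of $\abs{M(x)}$. Since \eqref{key} applies to this solution too, $(\alpha^t A)(M(0)) = A(M(t))$.

\subsection{Coherent states}

For $m \in \mathbb S^2$, the coherent state $\ket m \in \C^{2s+1}$ is a unit vector with $(m \cdot \qu S) \ket m = \ket m$. For $M : \Z^d \to \mathbb S^2$, let $\rho_M$ be the product of the states $\ket{M(x)}$, and let $M(t)$ be the classical solution starting at $M$.

\begin{theorem} \label{thm:cs}
If $A \in \mathfrak P$, then $\rho_M(\qu\alpha^t \qu A) \to A(M(t))$ as $s \to \infty$, locally uniformly in $t$.
\end{theorem}

\begin{proof}
Since $\sum_{a=1}^3 \qu S_a^2 = 1 + 1/s$, we have $\sum_{a=1}^3 \norm{(\qu S_a - m_a) \ket m}^2 = 1/s$. Replacing the letters of each word by their classical values, from right to left, we find that $\rho_M(P(\qu S)) \to P(M)$. By \eqref{both} in infinite volume, $\limsup_{s} \abs{\rho_M(\qu\alpha^t \qu A) - A(M(t))} \leq 2\epsilon$. The convergence is locally uniform because both sides are Lipschitz in $t$ with constant $Lv$.
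\end{proof}

\section{Mean-Field Limit} \label{sec:mf}

We now fix $s$ and let the lattice spacing $h \leq 1$ tend to zero. The argument is the same, with sums over sites replaced by integrals.

\subsection{Quantum spins on a fine lattice}

Let $\Lambda \subset \R^d$ be open and bounded, and $\Lambda^{(h)} \deq \Lambda \cap h\Z^d$. We write $\sigma_i(x)$, $x \in \Lambda^{(h)}$, for the spin operators of Sect.~\ref{sec:spins} on this lattice, so that they satisfy \eqref{commutator}. The operators used in \cite[Sect.~3]{FKL} are $h^d \sigma_i(x)$. We put this factor into the measure
\begin{equation*}
\mu_h \;\deq\; h^d \sum_{x \in \Lambda^{(h)}} \delta_x\,,
\end{equation*}
and we let $\mu_0$ be Lebesgue measure on $\Lambda$. The total mass of $\mu_h$ is bounded uniformly in $h \in [0,1]$.

\subsection{Classical spins in the continuum}

Now $\Xi_\Lambda$ is the closed unit ball of $L^\infty(\Lambda;\R^3)$, and the bracket is \eqref{bracket} with $\delta(x-y)$ in place of $\delta(x,y)$. We use Borel representatives with $\abs{M(x)} \leq 1$ everywhere. An \emph{integral polynomial} $Q$ is a finite sum of expressions
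\begin{equation} \label{intword}
\int g(x_1,\dots,x_p) \, X_{i_1}(x_1) \cdots X_{i_p}(x_p) \, \mu(dx_1) \cdots \mu(dx_p)\,, \qquad p \geq 0\,, \quad g \in C(\R^{pd})\,.
\end{equation}
We evaluate $Q(M)$ with $\mu = \mu_0$, and $Q(\sigma)$ with $\mu = \mu_h$. The functions $Q(M)$ form the algebra $\mathfrak P_\Lambda$, with the supremum norm over $\Xi_\Lambda$. In \cite{FKL} the kernels are also required to be symmetric and to have bounded absolute Riemann sums. This gives the same algebra, since a kernel may be cut off outside $\overline\Lambda{}^p$ and then symmetrized.

\subsection{Quantization by normal ordering}

Every $A \in \mathfrak P_\Lambda$ equals $\mathsf A(M)$ for an integral polynomial $\mathsf A$ with normal-ordered words, and $\qu A \deq \mathsf A(\sigma)$. This is unambiguous, because $A$ determines its symmetrized kernels on $\Lambda^p$. Reordering \eqref{intword} at $X = \sigma$ affects only those tuples in which two sites coincide. There are $O(h^{-(p-1)d})$ of these, each of weight $h^{pd}$. Hence
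\begin{equation} \label{reorder mf}
\normb{Q(\sigma) - \qu{Q(M)}} \;\leq\; c(Q,\Lambda) \, h^d\,.
\end{equation}
If the kernels of $Q$ have compact support, the constant can be chosen independent of $\Lambda$.

\subsection{Dynamics for small lattice spacing}

The potential is a sequence of continuous kernels $V^{(n)}_{i_1 \dots i_n}(x_1,\dots,x_n)$, $n \geq 1$. They are symmetric in the pairs $(i_r,x_r)$, and exchanging $+$ and $-$ conjugates them. They may depend on time, in which case continuity is meant jointly in all variables. Put
\begin{equation*}
v_n^{(h)} \;\deq\; n \sup_{t \in \R,\; x \in h\Z^d} \; \sum_{i_1,\dots,i_n} h^{(n-1)d} \sum_{x_2,\dots,x_n \in h\Z^d} \big\lvert V^{(n)}_{i_1 \dots i_n}(t;x,x_2,\dots,x_n) \big\rvert\,.
\end{equation*}
The hypothesis of \cite{FKL} is $\limsup_{h \to 0} \sum_n e^n v_n^{(h)} < \infty$. We may thus fix $h_0 \leq 1$ and $v < \infty$ with
\begin{equation} \label{V mf}
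\sum_{n \geq 1} e^n v_n^{(h)} \;\leq\; v \qquad \text{for } 0 < h \leq h_0\,.
\end{equation}
As in \cite{FKL}, only such small $h$ are considered. Define $v_n^{(0)}$ in the same way, with $x \in \R^d$ and Lebesgue integrals. Rounding all points to $h\Z^d$ and applying Fatou's lemma extends \eqref{V mf} to $h = 0$.

The Hamilton function is
\begin{equation*}
H_\Lambda(t) \;\deq\; \sum_{n \geq 1} \sum_{i_1,\dots,i_n} \int_{\Lambda^n} V^{(n)}_{i_1 \dots i_n}(t;x_1,\dots,x_n) \, M_{i_1}(x_1) \cdots M_{i_n}(x_n) \, dx_1 \cdots dx_n\,.
\end{equation*}
Its vector field, written out in \eqref{F mf} below, is Lipschitz and conserves $\abs{M(x)}$. It thus has a global flow, which defines $\alpha^t_\Lambda$. The quantum evolution $\qu\alpha^t_\Lambda$ is defined as before, now with $\ii \dot U = s h^{-d} \qu H_\Lambda(t) U$.\footnote{This is the sign used in the proof in \cite{FKL}. The exponential displayed in Sect.~3.4 of its arXiv version has the opposite sign.}

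\begin{theorem}[{\cite[Theorem 4]{FKL}}] \label{thm:mf}
For every bounded open $\Lambda \subset \R^d$, every $A \in \mathfrak P_\Lambda$ and every $\epsilon > 0$ there are $A(t) \in \mathfrak P_\Lambda$, not depending on $h$, such that
\begin{equation*}
\sup_{t \in \R} \, \norm{\alpha^t_\Lambda A - A(t)}_\infty \;\leq\; \epsilon
\qquad \text{and} \qquad
\normb{\qu\alpha^t_\Lambda \qu A - \qu{A(t)}} \;\leq\; \epsilon + C(\epsilon,t,A) \, h^d
\end{equation*}
for all $t \in \R$ and $0 < h \leq h_0$. The constant does not depend on $\Lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1.} In place of \eqref{F} we set
\begin{equation} \label{F mf}
F_t(X)_j(x) \;\deq\; \sum_{n \geq 1} \sum_{i_1,\dots,i_n} \sum_{r=1}^n \sum_k \ii \, \tilde\epsilon_{i_r j k} \int V^{(n)}_{i_1 \dots i_n}(t;x_1,\dots,x_n) \, W_{r,k} \prod_{q \neq r} \mu(dx_q) \, \bigg|_{x_r = x}\,.
\end{equation}
Here $W_{r,k}$ is obtained by normal-ordering $X_{i_1}(x_1) \cdots X_{i_n}(x_n)$, keeping the order among letters of equal index, and then replacing $X_{i_r}(x_r)$ by $X_k(x_r)$. Take $\mu = \mu_h$ with $0 \leq h \leq h_0$. By the symmetry of $V^{(n)}$, the coefficients of degree $n$ have total mass at most $v_n^{(h)}$. So \eqref{V mf} gives \eqref{lipschitz}, as before.

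By the Leibniz rule, the classical spins solve $\dot X = F_t(X)$ with $\mu = \mu_0$, and $\qu\alpha^t_\Lambda \sigma$ solves it with $\mu = \mu_h$. Indeed, the integration over $x_r$ is removed by $\delta(x_r - x)$ in the first case and by $h^{-d} \delta(x_r,x)$ in the second. Both solutions are bounded by $\sqrt2$.

\emph{Step 2.} On $\mathscr B$, the expression \eqref{intword} has Lipschitz constant at most $p \, 2^{p-1} \int \abs g \, d\mu_h^{\otimes p}$. Hence $\mathsf A$ has a Lipschitz constant $L$ that is independent of $h$. Fix $t \neq 0$, the case $t = 0$ being trivial, and choose $N$ with $\delta_N \leq \frac12$ and $L\delta_N \leq \epsilon/2$. Let $G_\nu$ consist of the terms of $\int_{\nu\tau}^{(\nu+1)\tau} F_u \, du$ with $n \leq D$, where $(2/e)^D v \leq \abs\tau$. Then \eqref{step} holds for all $0 \leq h \leq h_0$.

In each term of $G_\nu(X)_j(x)$, one letter sits at $x$ and every other letter has its own integration variable. Substituting $X + G_\nu(X)$ for $X$ in an integral polynomial therefore gives another integral polynomial, whose kernels are products of continuous functions. Thus $P(Y_0) \deq \mathsf A(Y_N)$ is an integral polynomial, with kernels independent of $h$. Lemma \ref{lem:euler} yields
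\begin{equation} \label{both mf}
\norm{\alpha^t_\Lambda A - P(M)}_\infty \;\leq\; \epsilon/2\,, \qquad \normb{\qu\alpha^t_\Lambda \qu A - P(\sigma)} \;\leq\; \epsilon/2\,.
\end{equation}

\emph{Step 3.} By \eqref{reorder mf}, the choice $A(t) = P(M)$ gives both estimates with the constant $c(P,\Lambda)$. To remove the dependence on $\Lambda$, apply Lemma \ref{lem:absorb} below to $P$ and $\epsilon/2$, and take $A(t) \deq P(M) + B$ instead. Both estimates then hold with $C = 0$.
\end{proof}

\subsection{Uniformity in the domain}

In \cite{FKL}, the cost of reordering a term with a kernel $f$ of degree $p$ is bounded by $p^2 s^{-1} h^d \norm f_1^{(h)}$, where $\norm f_1^{(h)}$ is the Riemann sum of $\abs f$. This bound can fail. Let $p = 2$, let $f_{+-} = f_{-+}$ equal $1$ at the origin and vanish at all other lattice points, and let the other components be zero. The cost is then $h^{2d}/s$, whereas the bound is $8h^{3d}/s$. What matters is the mass of the kernel on the diagonals.

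On a bounded domain, however, the contribution of the diagonals can be absorbed into $A(t)$. We do this with kernels supported so close to the diagonals that they are classically negligible.

\begin{lemma} \label{lem:absorb}
For every integral polynomial $Q$ and every $\epsilon > 0$ there is a $B \in \mathfrak P_\Lambda$ such that $\norm B_\infty \leq \epsilon$ and $\norm{Q(\sigma) - \qu{Q(M)} - \qu B} \leq \epsilon$ for all $0 < h \leq 1$.
\end{lemma}

\begin{proof}
We first note that, for each $q \geq 4s$, every matrix on $\C^{2s+1}$ is a homogeneous normal-ordered polynomial of degree $q$ in $\sigma_+, \sigma_z, \sigma_-$. Let $\psi_0, \dots, \psi_{2s}$ be the eigenvectors of $\sigma_z$, ordered by increasing eigenvalue, so that $\sigma_z \psi_0 = -\psi_0$. For $0 \leq a,b \leq 2s$, the matrix $\sigma_+^a \sigma_z^{q-a-b} \sigma_-^b$ annihilates $\psi_0, \dots, \psi_{b-1}$ and maps $\psi_b$ to a nonzero multiple of $\psi_a$. Applying a linear relation among these $(2s+1)^2$ matrices to $\psi_0, \psi_1, \dots$ in turn shows that it is trivial. So they form a basis.

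Now sort the tuples of sites in $Q(\sigma) - \qu{Q(M)}$ according to which entries coincide. Tuples with distinct entries contribute nothing. What remains is a finite sum of operators
\begin{equation*}
T_h \;=\; h^{pd} \sum_{y_1,\dots,y_l \in \Lambda^{(h)} \text{ distinct}} g(y_1,\dots,y_l) \, E_1(y_1) \cdots E_l(y_l)\,, \qquad 1 \leq l < p\,,
\end{equation*}
where the continuous function $g$ and the single-site matrices $E_a$ do not depend on $h$. It suffices to approximate one such $T_h$. Since $l < p$, we have $\norm{T_h} \leq c h^d$.

For an integer $m \geq 4sp$, write $p + m = q_1 + \dots + q_l$ with all $q_a \geq 4s$. Express $E_a$ as a homogeneous normal-ordered polynomial $u_a$ of degree $q_a$. Let $\chi(y) \deq \max(0, 1 - \abs y/\eta)$, where $0 < \eta \leq 1$. In each monomial of $u_a(M(y))$, replace all factors $M_i(y)$ but one by $\int_\Lambda \chi(y'-y) M_i(y') \, dy'$, and call the result $\tilde u_a(y)$. Define
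\begin{equation*}
B_m \;\deq\; \int_{\Lambda^l} g(y_1,\dots,y_l) \prod_{a < b} \big(1 - \chi(y_a - y_b)\big) \, \tilde u_1(y_1) \cdots \tilde u_l(y_l) \, dy_1 \cdots dy_l \;\in\; \mathfrak P_\Lambda\,.
\end{equation*}
This polynomial has degree $p + m$. For $h \geq \eta$, the function $\chi$ is a Kronecker delta on the lattice. As spins at distinct sites commute, it follows that
\begin{equation} \label{coarse}
\qu B_m \;=\; h^{md} \, T_h \qquad (h \geq \eta)\,.
\end{equation}
For $0 \leq h < \eta$ we have $\int \chi(y'-y) \, \mu_h(dy') \leq (3\eta)^d$. Every term of $B_m$ contains such an integral, because $q_a \geq 2$. Hence, with $c_m$ independent of $\eta$ and $h$,
\begin{equation} \label{fine}
\norm{B_m}_\infty \;\leq\; c_m \eta^d\,, \qquad \norm{\qu B_m} \;\leq\; c_m \eta^d \quad (h < \eta)\,.
\end{equation}

Finally, consider the polynomial $\theta(\lambda) \deq (1 - (1-\lambda)^K)^{4sp} = \sum_{m \geq 4sp} \theta_m \lambda^m$. On $[0,1]$ it satisfies $0 \leq \lambda (1 - \theta(\lambda)) \leq 4sp \, \lambda (1-\lambda)^K \leq 4sp/K$. Put $B \deq \sum_m \theta_m B_m$. For $h \geq \eta$, \eqref{coarse} gives
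\begin{equation*}
\norm{T_h - \qu B} \;=\; \big(1 - \theta(h^d)\big) \, \norm{T_h} \;\leq\; 4sp \, c/K\,.
\end{equation*}
Fix $K$ so that this is at most $\epsilon$. By \eqref{fine}, $\norm B_\infty$ and $\sup_{h < \eta} (\norm{\qu B} + \norm{T_h})$ are $O(\eta^d)$. Both are at most $\epsilon$ once $\eta$ is small.
\end{proof}

\subsection{Infinite domains and coherent states}

Lemma \ref{lem:absorb} uses the boundedness of $\Lambda$, and we do not claim the extension of Theorem \ref{thm:mf} to $\Lambda = \R^d$ for general kernels, which is stated in \cite[Theorem 5]{FKL}. The extension is immediate in the setting used there for coherent states. In that setting each $V^{(n)}$ has \emph{finite range}: it vanishes whenever two of its points are more than some $R_n$ apart.

\begin{theorem}
Suppose that each $V^{(n)}$ has finite range and that the kernels of $A$ have compact support. Then the limits $\alpha^t A$ and $\qu\alpha^t \qu A$ as $\Lambda \uparrow \R^d$ exist in norm and satisfy the estimates of Theorem \ref{thm:mf}. If $M : \R^d \to \mathbb S^2$ is continuous almost everywhere and $\rho_M$ is the product of the states $\ket{M(x)}$, $x \in h\Z^d$, then $\rho_M(\qu\alpha^t \qu A) \to A(M(t))$ as $h \to 0$, locally uniformly in $t$.
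\end{theorem}

\begin{proof}
The constant $L$, and hence $P$, can now be chosen independent of $\Lambda$, and the kernels of $P$ have compact support. So $P(M)$ and $P(\sigma)$ do not depend on $\Lambda$ once $\Lambda$ is large, and \eqref{reorder mf} holds for $P$ uniformly in $\Lambda$. The first claim follows from \eqref{both mf} as in Theorem \ref{thm:td}, with $A(t) = P(M)$. Lemma \ref{lem:euler} also applies to the classical solution $M(t)$ on $\R^d$, so $(\alpha^t A)(M) = A(M(t))$.

Up to an error $O(h^d)$ from coinciding sites, $\rho_M(P(\sigma))$ is a Riemann sum for $P(M)$. The integrands are bounded, compactly supported and continuous almost everywhere, so these sums converge. We conclude as in Theorem \ref{thm:cs}.
\end{proof}

\end{document}
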